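# Capture and complete freezing of modulated water-wave trains over a slowly varying bottom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change of depth can turn a modulationally unstable wave train into a nearly steady train of pulses. Existing treatments rely on a three-wave truncation or on approximate spectral matching, need a prepared input, and leave a residual breathing. We study the full nonlinear Schrödinger equation (NLSE) with slowly varying coefficients and prove three results. First, a weak harmonic modulation with unequal sidebands is captured near the dnoidal wave, whatever its phases and its launch point before the instability threshold. The error has an explicit rate and holds at all later distances. Equal sidebands are captured under a condition involving the Airy function. Second, with equal sidebands every bottom profile fails for some input phase. Third, an imbalance connects a plain two-tone wave to an exact steady pulse train without any bifurcation. Along this route the residual breathing is smaller than every power of the bottom slope.

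## List of symbols

| Symbol | Meaning | Section |
|---|---|---|
| $u(z,t)$ | Normalized envelope | II A |
| $\Gamma=G(\epsilon z)$ | Nonlinearity, with profile $G$ and ramp rate $\epsilon$ | II A |
| $N,P,H$ | Mass, momentum, energy | II A |
| $\mu=2\Gamma-1$ | Distance from the instability threshold | II B |
| $q,y$ | Unstable mode and its conjugate momentum | II B |
| $\sigma$ | Squared length of $q$ | II B |
| $U,T$ | Potential of the unstable mode, remaining energy | II B |
| $\phi_{\Gamma,P}$ | Steady wave train | II C |
| $\eta$, $\ell=\ln(1/\eta)$ | Input sideband fraction and its logarithm | III |
| $D$ | Energy above the dnoidal wave | III C |

## I. Introduction

Modulational instability (MI) breaks a uniform wave train into pulses, which then decay and recur. For gravity waves, the balance between nonlinearity and dispersion depends on depth [1], so the bottom can be used to interrupt this cycle.

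Armaroli *et al.* [2] proposed to do so with a gradual increase of depth. From a three-wave truncation they identified a linear stage, a separatrix crossing and an adiabatic stage. Their simulations end near a dnoidal wave, with oscillations of a few per cent. The scheme uses equal sidebands with a selected phase, a launch just outside the MI band, and a slope bounded from below as well as from above. Gomel *et al.* [3] later froze an Akhmediev breather with an abrupt step and confirmed the effect in a flume, following a related idea in fibers [4]. The breather and dnoidal spectra cannot be matched exactly, so an oscillation remains.

In optics, adiabatic reshaping of a modulated wave or a beat signal into pulses is an established technique [5,6]. Slow passage through a pitchfork bifurcation is well understood in models with finitely many degrees of freedom, through the Painlevé II equation [7]. Adiabatic theorems for the Gross–Pitaevskii equation [8,9] give errors of first order in the ramp rate, for ground states that do not bifurcate. To our knowledge, none of these works controls the full NLSE across the MI threshold.

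Here we prove capture across the threshold with no truncation. We show that the sideband imbalance decides whether capture can be independent of the input phase, and we use it to suppress the residual oscillation to all orders. Section II sets up the model. Section III proves capture in the three stages identified in [2]. Section IV treats complete freezing, and Sec. V concludes. Technical proofs are in the appendices.

## II. Model equation

### A. Finite-depth NLSE

The shoaling-corrected envelope obeys [1,2]

$$iV_\xi+\beta V_{\tau\tau}-\tilde\gamma|V|^2V=0,$$

where $\beta<0$, and $\tilde\gamma\ge0$ for $kh\ge1.363$. Consider a modulation of frequency $\Omega$ and mean intensity $V_0^2$. Set $t=\Omega\tau$ and $z=\Omega^2\int|\beta|\,d\xi$, and let $u$ be $V^*/V_0$ with the carrier phase removed. Then

$$iu_z+u_{tt}+\Gamma(|u|^2-1)u=0,\qquad \Gamma=\frac{\tilde\gamma V_0^2}{|\beta|\Omega^2},\tag{1}$$

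with $u$ of period $2\pi$ in $t$. The parameter of [2] is $\alpha=1/\Gamma-1$. We take $\Gamma=G(\epsilon z)$, where $G(s)\ge0$ is smooth for $s\ge-1$ and constant for $s\ge1$.

We write $\langle\cdot\rangle$ for the mean over $t$, $(u,v)=\mathrm{Re}\langle u^*v\rangle$, and $\|u\|^2=\langle|u|^2+|u_t|^2\rangle$. Primes denote $d/dz$, except that $G'=dG/ds$. The mass $N=\langle|u|^2\rangle=1$ and the momentum $P=\mathrm{Im}\langle u^*u_t\rangle$ are conserved. Equation (1) reads $iu_z=\nabla H$, with

$$H=\tfrac12\langle|u_t|^2\rangle-\tfrac\Gamma4\langle(|u|^2-1)^2\rangle,\qquad H'=-\tfrac{\Gamma'}4\langle(|u|^2-1)^2\rangle.\tag{2}$$

The Gagliardo–Nirenberg inequality gives $|H'|\le C|\Gamma'|(H+C)$. Smooth solutions are therefore global, with $\|u\|$ bounded independently of $\epsilon$. We measure closeness to a wave $\phi$ by

$$\mathrm{dist}(u,\phi)=\min_{\vartheta,t_0}\|u-e^{i\vartheta}\phi(\cdot-t_0)\|.$$

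This controls the envelope uniformly in $t$.

### B. Modulation instability

The plane wave $u=1$ is unstable when $\mu=2\Gamma-1>0$. Near the threshold, Appendix A constructs exact canonical coordinates $(q,Y)$. The vector $q\in\mathbb R^2$ is the first harmonic of the part of $u$ in phase with the carrier. The variable $Y$ contains its conjugate momentum $y$ and all higher harmonics.

Put $\sigma=|q|^2$ and $\rho=|q|+|\mu|+\|Y\|$. For small $\rho$,

$$H=U(\sigma,\mu)+T,\qquad U=-\tfrac\mu2\sigma+\tfrac14\sigma^2\,[1+O(|\mu|+\sigma)].\tag{3}$$

Here $U$ is analytic, $T$ is comparable to $\|Y\|^2$, and $\frac12|y|^2\le(1+C\rho)T$. If $\mu'$ is comparable to $\epsilon$, then

$$q'=y+O(\rho\sqrt T),\qquad y'=-2U_\sigma q+O(T+\epsilon|q|\sqrt T),\tag{4}$$

and there is a corrected energy $K$ with

$$K=H+O(\epsilon\sigma\sqrt T),\qquad K'=\mu'\,[U_\mu+O(T+\epsilon\sigma\sqrt T)].\tag{5}$$

No harmonic has been discarded.

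### C. Steady wave trains

For $\lambda>0$ and $|n|<1$, let

$$\phi=\frac1{\sqrt{2\Gamma}}\sum_{k\in\mathbb Z}\frac{e^{ikt}}{\cosh\lambda(k-n)},\tag{6}$$

$$2\Gamma=\sum_k\mathrm{sech}^2\lambda(k-n),\qquad 2\Gamma P=\sum_kk\,\mathrm{sech}^2\lambda(k-n).\tag{7}$$

These are the known elliptic waves of the NLSE [10], and $n=0$ is the dnoidal wave. At constant $\Gamma$ they propagate with no change other than a phase rotation and a uniform drift in $t$. Define $\Lambda_1=1$, $\Lambda_2=-i\partial_t$, and

$$\mathcal R=\{\Gamma\ge0,\ 0<|P|<1\}\cup\{\Gamma>\tfrac12,\ P=0\}.$$

**Lemma.** *Equations (6) and (7) define a family $\phi_{\Gamma,P}$, analytic on $\mathcal R$, with $\phi_{0,P}=\sqrt{1-P}+\sqrt P\,e^{it}$ for $0<P<1$. It satisfies $\nabla H(\phi)=\omega\cdot\Lambda\phi$ for some $\omega\in\mathbb R^2$. The operator $\mathcal L=\nabla^2H(\phi)-\omega\cdot\Lambda$ obeys*

$$(\mathcal Lv,v)\ge c\|v\|^2\quad\text{whenever}\quad(v,\Lambda_j\phi)=(v,i\Lambda_j\phi)=0,\ \ j=1,2,\tag{8}$$

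*uniformly on compact subsets of $\mathcal R$.*

The proof is in Appendix C. Gallay and Haragus [11] obtained the stability of these waves under a nondegeneracy condition to be checked numerically. See [12] for an approach through integrability, and [13] for the mass–momentum map in the defocusing case. We prove the nondegeneracy that we need directly.

## III. Stabilization over an uneven bottom

Assume that the profile crosses the threshold once:

$$G(0)=\tfrac12,\qquad G'>0\ \text{on }[-1,0],\qquad G>\tfrac12\ \text{for }s>0.$$

It need not be monotone afterwards, and it may reach values at which several sidebands are unstable. At a point $z_0\in[-1/\epsilon,0]$ we launch

$$u=\sqrt{1-\eta}+A_+e^{it}+A_-e^{-it},\qquad|A_+|^2+|A_-|^2=\eta,\tag{9}$$

so that $P=|A_+|^2-|A_-|^2$. Let $\ell=\ln(1/\eta)$ and $\Delta=[2G'(0)\epsilon]^{1/3}$.

**Theorem 1 (capture).** *Fix $s_1>0$ and consider either of the following inputs.*

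*(a) Unequal sidebands: $|P|\ge\chi\eta$ for a fixed $\chi>0$, with arbitrary phases and arbitrary $z_0$.*

*(b) Equal sidebands: $A_\pm=\sqrt{\eta/2}\,e^{i\psi_0}$ and $z_0=\zeta_0/\Delta$, where $\psi_0$ and $\zeta_0\le0$ are fixed and $\sin\psi_0\,\mathrm{Ai}(\zeta_0)\ne0$.*

*There are $c_0,C>0$, depending only on $G$, $s_1$, and $\chi$ or $(\psi_0,\zeta_0)$, with the following property. Suppose that $\eta\le c_0$ and $\epsilon\ell\le c_0$, and in case (b) also that $\eta\le c_0\epsilon^{4/3}$. Then*

$$\mathrm{dist}\big(u(z),\phi_{\Gamma(z),0}\big)^2\le C\big[(\eta\ell)^{3/4}+\epsilon\ell\big]\qquad\text{for all }z\ge s_1/\epsilon.\tag{10}$$

Case (b) contains the protocol of [2], $\psi_0=\pi/2$, in the limit of a weak seed and a gentle slope. Every $\zeta_0\in[-2.33,0]$ is admissible. Case (a) removes the conditions on the phase and the launch point, as well as the lower bound on the slope.

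An upper bound on $\epsilon\ell$ is necessary. Equation (1) gives $\langle|u-1|^2\rangle'\le C\langle|u-1|^2\rangle$. If $\epsilon\ell$ is large, the seed is therefore still negligible at the end of the ramp.

In the proof, $c$ and $C$ are independent of $\epsilon$ and $\eta$. We choose constants $\mu_0,\kappa,M,\nu,\mu_3$ in this order, and $c_0$ last. We put

$$\mu_1=M\big[(\eta\ell)^{1/2}+(\epsilon\ell)^{2/3}\big],$$

which tends to zero with $c_0$.

### A. Linear stage

Take $\mu_0$ small enough that $G'>0$ until $\mu$ reaches $\mu_0$. On this stretch we may use $\mu$ as the independent variable. By (2), $H$ does not increase, and it starts at most at $\eta/2$.

For $\mu\le-\mu_0$ the plane wave is a nondegenerate local minimum of $H$ up to phase, so $\mathrm{dist}(u,1)^2\le C\eta$. For $|\mu|\le\mu_0$, Eq. (3) gives $T+\frac15\sigma^2\le H+\frac12\mu\sigma$. With $\mu_+=\max(\mu,0)$, this implies

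$$\sigma\le C(\sqrt\eta+\mu_+),\qquad T\le\tfrac12(\eta+\mu_+\sigma),\qquad \mu\sigma\ge-2H.\tag{11}$$

By continuity, the solution stays in the region where (3)–(5) hold. The first harmonic of $|u|^2-1$ is $2q+O(\sigma+\eta)$, so

$$\frac{dH}{d\mu}\le-\frac18(\sigma-C\eta^2).\tag{12}$$

We claim that

$$\sigma\ge c\eta\qquad\text{for }\mu_1\le\mu\le3\mu_1.\tag{13}$$

Where $H\le-\eta$, this follows from (11).

*Case (a).* Suppose that $H\ge-\eta$ and $\sigma\le\eta$. Appendix B uses a higher invariant of the NLSE to show that the harmonics $|k|\ge2$ then have squared norm at most $C(\sqrt\eta+\mu_+)\eta$. This also bounds their share of $P$. The first harmonic contributes at most $C|q|\sqrt T$. Hence

$$\chi\eta\le|P|\le C\sqrt{\sigma\eta}+C(\sqrt\eta+\mu_1)\eta.$$

The last term is at most $\chi\eta/2$, and (13) follows. The conserved momentum thus acts as a centrifugal barrier around the unstable plane wave.

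*Case (b).* Set $\zeta=\Delta z$, $q=\sqrt\eta\,\tilde q/\Delta$ and $y=\sqrt\eta\,\tilde y$. The solution is even in $t$, so these variables are scalars. While $\zeta$ and $\tilde q$ stay bounded, (11) gives $T=O(\eta)$, and (4) becomes

$$\tilde q_\zeta=\tilde y+o(1),\qquad\tilde y_\zeta=\zeta\tilde q+o(1)$$

as $c_0\to0$. The initial values are $\tilde q=\Delta\cos\psi_0\to0$ and $\tilde y=\sin\psi_0$. By Gronwall's inequality, $\tilde q$ converges on bounded intervals to

$$\pi\sin\psi_0\,[\mathrm{Ai}(\zeta_0)\mathrm{Bi}(\zeta)-\mathrm{Bi}(\zeta_0)\mathrm{Ai}(\zeta)].$$

By hypothesis this function tends to infinity in modulus. Thus $\int\sigma\,d\mu=[1+o(1)]\,\eta\int\tilde q^2d\zeta$ exceeds $13\eta$ at some fixed $\zeta$. At that point $\mu=O(\epsilon^{2/3})<\mu_1$. From then on (12) gives $H\le-\eta$, which proves (13).

### B. Intermediate regime

We next show that the solution falls well below the separatrix energy $H=0$. Let $\mu\in[\mu_1,3\mu_1]$, and say that the solution is *near the saddle* if $\sigma\le\kappa\mu_1$.

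By (11) and (13), $\sqrt T\le C|q|$ and $T\le C(\sqrt\eta+\mu_1|q|)|q|$. For small $\kappa$, Eq. (4) therefore gives, near the saddle,

$$|q'-y|\le\tfrac14\sqrt{\mu_1}\,|q|,\qquad|y'-\mu q|\le\tfrac14\mu_1|q|.$$

Hence $J=q\cdot y$ satisfies $J'\ge\frac12(|y|^2+\mu_1\sigma)$. If also $\sigma\ge\mu_1e^{-L}$ with $L\ge1$, then

$$J'\ge\tfrac12\sqrt{\mu_1}\,\big(|J|+\tfrac12\mu_1^{3/2}e^{-L}\big).$$

Since $|J|\le C\mu_1^{3/2}$, a stay near the saddle lasts a distance of at most $CL/\sqrt{\mu_1}$.

Moreover $|q'|\le C\mu_1$. After each exit, $\sigma$ thus remains above $\kappa\mu_1/4$ over a distance $c/\sqrt{\mu_1}$, during which $dH/d\mu\le-c\mu_1$. Dividing the propagation into windows of length $CL/\sqrt{\mu_1}$, we obtain constants $c_1,C_1$, independent of $M$, with the following property.

> If $\sigma\ge\mu_1e^{-L}$ on a subinterval of $[\mu_1,3\mu_1]$ of length $I\ge C_1\epsilon L/\sqrt{\mu_1}$, then $H$ decreases across it by at least $c_1\mu_1I/L$.

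Apply this first to $[\mu_1,2\mu_1]$ with $L=2\ell$, as (13) permits. For large $M$ the length condition holds, and the decrease is at least twice the initial bound $\eta/2$. Therefore

$$H(2\mu_1)\le-\frac{c_1\mu_1^2}{4\ell}\le-\mu_1^2\ell^{-3/2}.$$

Now suppose that $H\le-\mu_1^2R^{-3}$ with $R_*\le R\le\sqrt\ell$, where $R_*\ge2$ is a large constant. Then (11) gives $\sigma\ge\mu_1R^{-4}$ from that point on. Apply the property with $L=4\ln R$ and $I=\mu_1/R$. The energy decreases by at least

$$\frac{c_1\mu_1^2}{4R\ln R}\ge8\mu_1^2R^{-3},$$

so $R$ can be replaced by $R/2$. We start from $R=\sqrt\ell$ and repeat until $R<R_*$. The intervals used have total length at most $2\mu_1/R_*\le\mu_1$. With $\nu=1/(9R_*^3)$, we conclude that

$$H\le-\nu\mu_2^2\qquad\text{at }\mu_2=3\mu_1.\tag{14}$$

### C. Adiabatic conversion stage

For $\mu>0$, the potential $U$ has its minimum $e(\mu)=-\frac14\mu^2+O(\mu^3)$ at $\sigma_*=\mu+O(\mu^2)$. The only nonconstant critical points of $H$ near the plane wave are $Y=0$, $\sigma=\sigma_*$. They are therefore the translates of the dnoidal wave. Define

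$$D=H-e=T+\tfrac14(\sigma-\sigma_*)^2[1+O(\mu)],\qquad d=4D/\mu^2.\tag{15}$$

By (14), $d\le1-3\nu$ at $\mu_2$. We work on $[\mu_2,\mu_3]$, where $\mu_3\le\mu_0$ is a small constant reached before $s=s_1$. We assume for the moment that $d\le1-2\nu$. Then $\nu\mu\le\sigma\le C\mu$ and $\rho\le C\sqrt\mu$.

The rate $dD/d\mu$ oscillates, and we remove its oscillating part with a corrector. For $\theta\in[\frac12,2)$, put

$$\Phi=U_\mu-e_\mu-\frac\theta\mu(U-e),\qquad g=\frac{\Phi}{-2\sigma U_\sigma},\qquad W=gJ.$$

Both $\Phi$ and $U_\sigma$ vanish at $\sigma_*$, so $g$ is regular there. From (3),

$$g=\frac{2-\theta}{4\sigma}+\frac\theta{4\mu}+O(1),\qquad g_\sigma=-\frac{2-\theta}{4\sigma^2}+O(\mu^{-1}),\qquad g_\mu=O(\mu^{-2}).$$

Let $\delta=\epsilon\mu^{-3/2}$. Equation (4) and the inequality $J^2\le\sigma|y|^2$ give

$$\begin{aligned}W'&=\Phi+g|y|^2+2g_\sigma J^2+O(T/\sqrt\mu+\delta\sqrt T)\\&\ge\Phi+\Big(\frac\theta{4\mu}-\frac{2-\theta}{4\sigma}\Big)|y|^2-C(D/\sqrt\mu+\delta\sqrt D).\end{aligned}$$

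Set $\tilde d=4(K-e-\mu'W)/\mu^2$, so that $|\tilde d-d|\le C\delta\sqrt d$. We combine the last inequality with (5) and with $U-e\le D-\frac12|y|^2+C\sqrt\mu\,D$. The result is

$$\mu\,\tilde d_\mu\le(\theta-2)\tilde d+\Big[\frac{(2-\theta)\mu}\sigma-3\theta\Big]\frac{|y|^2}{\mu^2}+C(\sqrt\mu\,d+\delta\sqrt d).\tag{16}$$

We use (16) twice. Write $x=\mu_2/\mu$, and note that $\delta\le x^{3/2}/\ell$.

First take $\theta=2-\nu$. The bracket is negative, so $\mu\tilde d_\mu\le-\frac\nu2\tilde d+C\delta$ for small $\mu_3$. Integration gives

$$d\le(1-3\nu+C/\ell)\,x^{\nu/2}.$$

By continuity, the assumption $d\le1-2\nu$ holds on all of $[\mu_2,\mu_3]$.

Next take $\theta=\frac12$. By (15), the bracket is $O(\sqrt d+\mu)$. Using $\sqrt d\le x^{\nu/4}$, we find

$$\mu\,\tilde d_\mu\le\big[-\tfrac32+C(x^{\nu/4}+\sqrt\mu)\big]\tilde d+Cx^{3/2+\nu/4}.$$

Both $x^{\nu/4}$ and $\sqrt\mu$ have bounded integrals against $d\mu/\mu$. Hence $d\le Cx^{3/2}$, that is,

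$$D\le C\mu_2^{3/2}\sqrt\mu\le C\big[(\eta\ell)^{3/4}+\epsilon\ell\big].$$

At the fixed value $\mu_3$, Eq. (15) gives $\mathrm{dist}(u,\phi_{\Gamma,0})^2\le CD$. From there on, $(\Gamma,P)$ stays in a fixed compact subset of $\mathcal R$, and $\phi_{\Gamma,P}=\phi_{\Gamma,0}+O(\eta)$. Estimate (17) below, which is proved independently, carries the bound to all later $z$. This proves Theorem 1. ∎

### D. Why an imbalance is needed

**Theorem 2.** *Take any profile, any $\epsilon$, any $\eta\in(0,1)$, and any $z>z_0$ with $\Gamma(z)>\frac12$. For some $\psi_0$, the input (9) with $A_\pm=\sqrt{\eta/2}\,e^{i\psi_0}$ gives*

$$\mathrm{dist}\big(u(z),\phi_{\Gamma(z),0}\big)\ge\tfrac12\sum_k\phi_k\phi_{k+1}>0,$$

*where $\phi_k$ are the Fourier coefficients of $\phi_{\Gamma(z),0}$.*

*Proof.* The solution is even in $t$, so $\langle|u(z)|^2e^{-it}\rangle$ is a real, continuous function of $\psi_0$. Adding $\pi$ to $\psi_0$ shifts $t$ by $\pi$ and reverses the sign of this function. It therefore has a zero. For every translate of $\phi$, the same average has modulus $\sum_k\phi_k\phi_{k+1}$. Since $\langle\,\big||u|^2-|\phi|^2\big|\,\rangle\le2\|u-\phi\|$, the bound follows. ∎

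The lower bound does not depend on $\epsilon$ or $\eta$. No refinement of the bottom can make equal sidebands work for all phases, whereas any fixed relative imbalance does work.

## IV. Complete freezing

### A. Following the steady branch

The point $(\Gamma,P)=(\frac12,0)$ lies outside $\mathcal R$, and this is why Sec. III needed a crossing analysis. For $0<|P|<1$, the whole half-line $\Gamma\ge0$ lies in $\mathcal R$.

**Theorem 3.** *Suppose that $(G(s),P)$ stays in a compact subset of $\mathcal R$ for $s\ge s_0$, where $-1\le s_0<1$. Let $u$ be a smooth solution of (1) with $N=1$ and momentum $P$. Let $r_0$ be its distance from $\phi_{G(s_0),P}$ at $z=s_0/\epsilon$. If $r_0$ and $\epsilon$ are small, then*

$$\mathrm{dist}\big(u(z),\phi_{\Gamma(z),P}\big)\le C(r_0+\epsilon)\qquad\text{for all }z\ge s_0/\epsilon.\tag{17}$$

*If in addition all derivatives of $G$ vanish at $s_0$, then for every $m\ge1$,*

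$$\mathrm{dist}\big(u(z),\phi_{G(1),P}\big)\le C_m(r_0+\epsilon^m)\qquad\text{for all }z\ge1/\epsilon.\tag{18}$$

*The constants and the smallness thresholds depend only on $G$, the compact set and $m$.*

The proof is in Appendix D. A matched input has $r_0=0$, so on a smoothly starting ramp its residual breathing is smaller than every power of $\epsilon$. No monotonicity of the profile is required. An imperfect input costs only a fixed multiple of its mismatch.

### B. Initial conditions and physical realization

At $kh=1.363$ we have $\Gamma=0$, and the matched input is simply

$$u=\sqrt{1-P}+\sqrt P\,e^{i(t+t_0)}.$$

Any two-tone wave, with any relative phase, is thus converted to all orders into the steady train (6). Equation (7) gives its final spectrum.

At a greater launch depth, the matched input is again given by (6). For $0<\Gamma<\frac12$ and $P\to0^+$, we have $\lambda\to\infty$ and $\mathrm{sech}^2\lambda n\to2\Gamma$. The two first sidebands are then in phase with the carrier, with amplitude ratio

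$$\frac{A_+}{A_-}\to\frac{1+\sqrt{1-2\Gamma}}{1-\sqrt{1-2\Gamma}}.$$

For the launch value $\alpha=1.56$ used in [2], this ratio is about $2.76$.

Linear damping enters (1) only through a factor in $\Gamma$. Theorems 1 and 3 therefore cover damping rates of order $\epsilon$ over the ramp. By (17), a matched train with $P\neq0$ keeps following the steady branch even when losses bring $\Gamma$ back below $\frac12$.

## V. Conclusions

We proved, for the untruncated NLSE, that a slow change of depth captures a weak harmonic modulation near the dnoidal wave and keeps it there. This establishes the mechanism of [2] for weak seeds and gentle slopes. Unequal sidebands remove its restrictions on the phase and the launch point, and its lower bound on the slope. Equal sidebands cannot give phase-independent capture. With a matched unequal input, the residual breathing present in [2,3] is suppressed to all orders in the slope.

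The results have limits. They concern the NLSE, not the Euler equations. Perturbations must have the period of the modulation, since dnoidal waves are unstable to perturbations of twice that period [14]. We have not evaluated the constants, so the theorems do not prescribe a tank length. Those of Theorem 3 are not uniform as $P\to0$ on profiles that cross the threshold. We do not claim that the exponent $3/4$ in (10) is optimal.

## Appendix A: Coordinates near the threshold

Symbols introduced in an appendix are local to it, except for $w,a,b$.

Eliminate the carrier as in [15], by writing

$$u=e^{i\vartheta}\Big(\sqrt{1-\langle|w|^2\rangle}+w\Big),\qquad w=a+ib,\qquad\langle w\rangle=0.$$

Substitution in (1) gives $a'=\nabla_bH$ and $b'=-\nabla_aH$. As a function of $w$, the energy is analytic near zero and even in $b$. Its quadratic part is $\frac12\langle a_t^2+b_t^2\rangle-\Gamma\langle a^2\rangle$.

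Let $q$ and $\hat y$ be the coordinates of $a$ and $b$ on the basis $\sqrt2(\cos t,\sin t)$, and let $a_q$ be the first harmonic of $a$. For small $\mu$, the quadratic part is coercive on the harmonics $|k|\ge2$. The implicit function theorem gives an analytic function $f(q,\mu)=O(\sigma)$, containing only those harmonics, at which $H(a_q+f,0)$ is critical with respect to them. By translation invariance, the critical value is an analytic function $U(\sigma,\mu)$.

To compute $U$, take $\mu=0$ and $a=\sqrt2(q\cos t+f_2\cos2t)$ with $f_2=O(q^2)$. Then

$$H=\tfrac32f_2^2-\tfrac{3\sqrt2}4q^2f_2+\tfrac7{16}q^4+O(q^6).$$

Minimizing gives $f_2=\sqrt2\,q^2/4$ and $H=q^4/4$ to leading order. The other harmonics of $f$ are $O(q^3)$ and do not contribute at this order. This proves the expansion in (3). A three-wave truncation sets $f_2=0$, and so underestimates $\sigma_*$ by the factor $4/7$ even at threshold.

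Now write $a=a_q+f+a_\perp$, and let $b_\perp$ be the part of $b$ with $|k|\ge2$. Define

$$y=\hat y+(\partial_qf,b_\perp),\qquad Y=(y,a_\perp,b_\perp).$$

Then

$$(b,a')-H=y\cdot q'+(b_\perp,a_\perp')-K,\qquad K=H-\mu'(\partial_\mu f,b_\perp).$$

The new variables are thus canonical, with Hamiltonian $K$. The function $T=H-U$ vanishes to second order at $Y=0$, so

$$T=[1+O(\rho)]\cdot\tfrac12\Big(|y|^2+\big\langle(\partial_ta_\perp)^2-a_\perp^2+(\partial_tb_\perp)^2\big\rangle\Big).$$

For the same reason, $\partial_qT$ and $\partial_\mu T$ are $O(T)$, and $\partial_yT=y+O(\rho\sqrt T)$. We also have $\partial_\mu f,\ \partial_\mu^2f=O(\sigma)$, $\partial_q\partial_\mu f=O(|q|)$, and $\mu''=O(\epsilon^2)$. Hamilton's equations now give (4) and (5).

## Appendix B: Higher harmonics

At constant $\Gamma$, the NLSE conserves the fifth Zakharov–Shabat integral [16]

$$H_5=\tfrac12\Big\langle|u_{tt}|^2-3\Gamma|u|^2|u_t|^2-\tfrac\Gamma2\big[(|u|^2)_t\big]^2+\tfrac{\Gamma^2}2(|u|^6-1)\Big\rangle.$$

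Hence $F=H_5-(1-3\Gamma)H$ obeys $F'=\Gamma'\partial_\Gamma F$. In terms of the Fourier coefficients of $a$ and $b$, its quadratic part is

$$F_2=\tfrac12\sum_k(k^2-1)\big[(k^2-2\Gamma)|a_k|^2+k^2|b_k|^2\big].$$

Split $w=w_1+w_\perp$ into the harmonics $|k|=1$ and $|k|\ge2$. The form $F_2$ does not involve $w_1$, and $F_2\ge c\|w_\perp\|^2$ for $\Gamma\le1$. The remainder $F-F_2$ contains no second derivatives. By translation invariance, it has no term cubic in $w_1$ alone. The remainder and its $\Gamma$-derivative are therefore

$$O\big(\|w_1\|^4+\|w_1\|^2\|w_\perp\|+\|w\|\,\|w_\perp\|^2\big).$$

For small $\|w\|$, it follows that

$$c\|w_\perp\|^2\le F+C\|w_1\|^4,\qquad|\partial_\Gamma F|\le C(\|w_\perp\|^2+\|w_1\|^4).$$

Initially $F=O(\eta^2)$. The bounds of Sec. III A give $\|w_1\|^4\le C(\sigma^2+\eta^2)$. Gronwall's inequality in the variable $\mu$ then yields

$$\|w_\perp\|^2\le C\Big(\eta^2+\sigma^2+\int\sigma^2\,d\mu\Big),$$

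where the integral starts at the launch point. As long as $H\ge-\eta$, Eq. (12) gives $\int\sigma\,d\mu\le C\eta$. By (11), $\int\sigma^2d\mu\le C(\sqrt\eta+\mu_+)\eta$. For $\sigma\le\eta$ this is the bound used in Sec. III A.

## Appendix C: Proof of the Lemma

**Steady equation.** Let $\psi=\frac12\sum_k\mathrm{sech}\,\lambda(k-n)\,e^{ikt}$ and $p=\pi/2\lambda$. Poisson summation gives $\psi=e^{int}S(t)$, with

$$S(t)=\sum_{j\in\mathbb Z}p\,\mathrm{sech}[p(t-2\pi j)]\,e^{-2\pi ijn}.$$

This function is meromorphic, with $S(t+2\pi)=e^{-2\pi in}S(t)$ and $S(t+2i\lambda)=-S(t)$. It has one simple pole per cell, at $i\lambda$, with residue $-i$. The function $S(-t)$ has the same residue there, and it equals $S(t)^*$ for real $t$.

The triple pole therefore cancels in $S_{tt}+2S^2S(-t)$. Subtracting a suitable combination $c_1S_t+c_2S$ removes the rest of the pole. What remains is entire, bounded and antiperiodic, hence zero. The symmetry $S(-t)=S(t)^*$ makes $c_1$ imaginary and $c_2$ real. Thus $\phi=\sqrt{2/\Gamma}\,\psi$ solves $\nabla H(\phi)=\omega\cdot\Lambda\phi$ with real $\omega$.

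**Jacobian.** Put $x=\lambda n$ and

$$Z=\sum_k\mathrm{sech}^2(\lambda k-x),\qquad Q=\sum_kk\,\mathrm{sech}^2(\lambda k-x).$$

Let $\Theta=\sum_{j\in\mathbb Z+1/2}e^{-\lambda j^2+2xj}$ and $v=\partial_x\ln\Theta$. Jacobi's triple product gives

$$v=\tanh x+\sum_{k\ge1}[\tanh(\lambda k+x)-\tanh(\lambda k-x)],$$

so that $v_x=Z$ and $v_\lambda=-Q$. The heat equation $4\Theta_\lambda=-\Theta_{xx}$ gives $4Q=Z_x+2vZ$. Substitute these relations into $\mathcal J=Z_xQ_\lambda-Z_\lambda Q_x$. All terms containing $v$ cancel, leaving

$$16\mathcal J=(Z_{xx}+2Z^2)^2-Z_x(Z_{xxx}+8ZZ_x).$$

As a function of $x$, $Z$ is a constant minus a shifted Weierstrass $\wp$ function. Hence $Z_x^2=-4(Z^3-e_1Z^2+e_2Z-e_3)$, with real coefficients depending only on $\lambda$. This yields

$$4\mathcal J=e_2^2+4e_3(Z-e_1).$$

At fixed $\lambda$, the Jacobian is therefore an affine function of $Z$. At the maximum and the minimum of $Z$ over real $x$, we have $Z_x=0$ and $\mathcal J=Z_\lambda^2$. At those points $Z_\lambda$ equals the $\lambda$-derivative of $\sum_k\mathrm{sech}^2\lambda(k-n)$ at fixed $n$, which is strictly negative. Thus $\mathcal J>0$ at both ends of the range of $Z$, and hence everywhere.

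**Parametrization.** Pairing $k$ with $-k$ shows that $P$ has the sign of $n$. The symmetry $(n,P)\mapsto(1-n,1-P)$ then shows that (7) maps $(0,\infty)\times(0,1)$ into itself. This map is proper, for the following reasons:

- As $\lambda\to0$, we have $\Gamma\to\infty$.
- As $n\to0$ or $1$ with $\lambda$ tending to a finite positive limit, $P\to0$ or $1$.
- As $\lambda\to\infty$, we have $\Gamma\min(P,1-P)\to0$.

A proper local diffeomorphism onto a simply connected domain is a diffeomorphism. Negative $P$ follows by reflecting $t$. On $n=0$, the value of $\Gamma$ decreases from $\infty$ to $\frac12$ as $\lambda$ grows, and $\mathcal J\ne0$ gives analyticity across $P=0$.

To reach $\Gamma=0$, set $e^{-\lambda n}=\sqrt r\cos\vartheta$ and $e^{-\lambda(1-n)}=\sqrt r\sin\vartheta$. Then $\psi/\sqrt r$ is analytic at $r=0$, with $\Gamma=2r+O(r^2)$ and $P=\sin^2\vartheta+O(r)$. This gives the stated two-tone limit.

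**Coercivity.** At $\Gamma=0$ and $0<P<1$, the constraints in (8) remove the harmonics $0$ and $1$. On the others, $\mathcal L$ acts as $k(k-1)\ge2$. The case $P<0$ follows by reflection. The lowest constrained eigenvalue of $\mathcal L$ is continuous on the connected set $\mathcal R$, so it suffices to show that it never vanishes.

Suppose that it vanishes at some $\Gamma>0$. Then a periodic $v\neq0$ satisfies the constraints and

$$\mathcal Lv=\gamma\cdot\Lambda\phi+\hat\gamma\cdot i\Lambda\phi,\qquad\gamma,\hat\gamma\in\mathbb R^2.$$

Pairing with $i\Lambda_j\phi\in\ker\mathcal L$ gives $\hat\gamma=0$. On the real line, the solutions of $\mathcal Lv=\gamma\cdot\Lambda\phi$ with $\gamma$ free form a real space of dimension at most six. Phase, translation, the two parameters of $\psi$, Galilean boost and scaling provide six solutions:

$$i\phi,\quad\phi_t,\quad\psi_\lambda,\quad\psi_n,\quad it\phi,\quad\phi+t\phi_t.$$

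Consider a combination of these that is periodic and satisfies the constraints. Periodicity excludes the last two. The conditions $(v,\Lambda_j\phi)=0$ exclude $\psi_\lambda$ and $\psi_n$, because $\mathcal J\ne0$. The remaining conditions exclude the first two.

This argument shows both that the six solutions are independent and that $v=0$, a contradiction. Gårding's inequality turns positivity into (8). ∎

## Appendix D: Proof of Theorem 3

We combine the standard iteration for slow manifolds [17] with an energy estimate of the type used for orbital stability [11,18].

**Approximate solution.** Put $\phi=\phi_{G(s),P}$ and $\Psi_0=\phi$. Define $\Psi_m$, and $\omega,\gamma\in\mathbb R^2$, by

$$\nabla H(\Psi_m)-\omega\cdot\Lambda\Psi_m-\gamma\cdot i\Lambda\Psi_m=i\epsilon\,\partial_s\Psi_{m-1},$$

$$N(\Psi_m)=1,\qquad P(\Psi_m)=P,\qquad(\Psi_m-\phi,i\Lambda_j\phi)=0.$$

The linearization at $\phi$ maps the Sobolev space $H^2\times\mathbb R^4$ to $L^2\times\mathbb R^4$. It is Fredholm of index zero, and it is injective by (8). The implicit function theorem gives $\Psi_m$ as a smooth function of $G(s)$ and of the right-hand side.

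By induction, $\Psi_m-\Psi_{m-1}=O(\epsilon^m)$ in $H^2$, together with all its $s$-derivatives. Moreover, $\Psi_m=\phi$ wherever all derivatives of $G$ vanish.

Fix $m\ge1$ and write

$$\Psi=\Psi_m,\qquad f=\nabla H(\Psi)-\omega\cdot\Lambda\Psi,\qquad R=i\Psi_z-f.$$

By symmetry, $(f,i\Lambda_j\Psi)=0$. The constraints give $(\Psi_z,\Lambda_j\Psi)=0$. Hence $R$ is the projection of $i\epsilon\,\partial_s(\Psi_m-\Psi_{m-1})$ orthogonal to the vectors $i\Lambda_j\Psi$. Therefore $\|R\|=O(\epsilon^{m+1})$ and $\|f\|=O(\epsilon)$.

**Error estimate.** While $u$ is close to the orbit of $\Psi$, the implicit function theorem lets us write

$$u=e^{-i\vartheta\cdot\Lambda}\tilde u,\qquad\tilde u=\Psi+v,\qquad(v,i\Lambda_j\Psi)=0.$$

Equality of the masses and of the momenta gives $(v,\Lambda_j\Psi)=-\frac12(v,\Lambda_jv)$. With $\mathcal L_\Psi=\nabla^2H(\Psi)-\omega\cdot\Lambda$, we therefore have

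$$\mathcal D:=H(\tilde u)-H(\Psi)-(f,v)=\tfrac12(\mathcal L_\Psi v,v)+O(\|v\|^3).$$

By (8), $\mathcal D$ is comparable to $\|v\|^2$. The equation of motion is

$$i\tilde u_z=f+\mathcal L_\Psi v+O(\|v\|^2)-(\vartheta'-\omega)\cdot\Lambda\tilde u.\tag{D1}$$

Differentiating the orthogonality conditions gives $|\vartheta'-\omega|\le C(\|v\|+\|R\|)$.

Since $(\nabla H(\Psi),\Psi_z)=(f,\Psi_z)$, Eq. (2) gives

$$\mathcal D'=\Gamma'[\partial_\Gamma H(\tilde u)-\partial_\Gamma H(\Psi)]-(f_z,v)-(f,\tilde u_z).$$

Here $f_z=\Gamma'\nabla\partial_\Gamma H(\Psi)+\mathcal L_\Psi\Psi_z-\omega'\cdot\Lambda\Psi$. The first two terms of $\mathcal D'$ thus add up to

$$-(\mathcal L_\Psi\Psi_z,v)+O(\epsilon\|v\|^2).$$

For the last term, use (D1), together with $if=-\Psi_z-iR$ and $(if,f)=(if,\Lambda_j\Psi)=0$. This gives

$$-(f,\tilde u_z)=(\mathcal L_\Psi\Psi_z,v)+O(\epsilon\|v\|^2+\|R\|\,\|v\|).$$

The terms linear in $v$ involving $\Psi_z$ cancel, so

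$$|\mathcal D'|\le C(\epsilon\mathcal D+\epsilon^{m+1}\sqrt{\mathcal D}).$$

The ramp has length at most $2/\epsilon$. Gronwall's inequality gives $\|v\|\le C(\|v\|_{\rm initial}+\epsilon^m)$ along it, and by continuity the decomposition of $u$ remains valid. For $z\ge1/\epsilon$, we have $\Psi=\phi$ and $f=0$, so $\mathcal D$ is constant.

Taking $m=1$ and using $\Psi-\phi=O(\epsilon)$ proves (17). If all derivatives of $G$ vanish at $s_0$, then $\Psi=\phi$ there as well, and (18) follows. ∎
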